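# The Bayes risk of clustering in hidden Markov and i.i.d. models: sharp bounds over the whole parameter range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Bayes risk of clustering in mixture and hidden Markov models with arbitrary emission distributions. For i.i.d. labels, we determine this risk within a factor 6 for all parameters and sample sizes. For Markov labels with transition probabilities at least $\delta$, we show that the Bayes risks of clustering and classification are uniformly equivalent if and only if $n\delta\to\infty$, whatever the number of classes. The rate we obtain is optimal when the number of classes is fixed. We also show that the overlap $\Lambda$ of Gassiat, Kaddouri and Naulet governs the risk for every $n\ge2$, however small $\Lambda$ is.

## 1. Introduction

A classifier must name the class of each observation, whereas a clusterer only has to say which observations belong together. The best classifier is explicit. The best clusterer is not, because its loss involves an optimal matching between estimated and true groups. One would therefore like to know how much this matching can help. We consider the model
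$$
\mathbf X\sim\mathrm{Markov}(\nu,Q),\qquad Y_i\mid \mathbf X\overset{\rm ind}{\sim}F_{X_i},\tag{1}
$$
with $J$ classes, and write $\mathcal R_n^{\rm clust}\le\mathcal R_n^{\rm class}$ for the two Bayes risks.

The closest work is that of Gassiat, Kaddouri and Naulet [4]. They assume that the entries of $\nu$ and $Q$ are at least $\delta$, and show that $\mathcal R_n^{\rm class}$ has the order of
$$
\Lambda=\int\min_{x_0}\sum_{x\ne x_0}f_x\,d\mathcal L,
$$
up to factors depending on $\delta$. Here $f_x$ is the density of $F_x$. For $J>2$, their comparison of the two risks contains an additive exponential term. Their main conclusion, $\mathcal R_n^{\rm clust}\asymp\Lambda$, is thus restricted to $\Lambda\gtrsim e^{-cn}$ and large $n$ [4, Corollary 4], and the remaining region is left open.

For $J=2$, the comparison in [4] applies when $\delta\gtrsim n^{-1/10}$. Kaddouri and Ndaoud [6] sharpen it in the symmetric two-state Gaussian model, where their offline lower bound holds for $\delta\gtrsim\sqrt{\log n/n}$. Minimax lower bounds such as those of [8, 12] avoid the matching by freezing most labels, which does not give the Bayes risk at a prescribed parameter.

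Three questions remain.

1. What is the order of $\mathcal R_n^{\rm clust}$ for an arbitrary i.i.d. mixture?
2. Exactly when are the two Bayes risks comparable, or equivalent, uniformly in the emission distributions?
3. Is the restriction $\Lambda\gtrsim e^{-cn}$ necessary?

The answers can be summarized as follows.

**Theorem (Informal).** *For i.i.d. labels, $\mathcal R_n^{\rm clust}$ is within a factor 6 of an explicit weighted overlap. For stationary Markov labels, the worst-case ratio $\mathcal R_n^{\rm clust}/\mathcal R_n^{\rm class}$ is of order $\min(1,n\delta)$. For fixed $J$ and large $n\delta$, its distance to 1 is of order $(n\delta)^{-1/2}$. Finally, $\delta^2\Lambda/2\le\mathcal R_n^{\rm clust}\le\Lambda$ for all $n\geq2$, all $J$ and all emission distributions.*

The proofs compare two independent draws from the posterior distribution. They use several classical tools:

- the two-sample bound of Cover and Hart [2];
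- coordinate resampling as in Efron and Stein [3];
- Markov chain splitting [10];
- Birkhoff's contraction coefficient [11], used for filter stability in [1].

The steps specific to this paper are a determinant bound on the gain due to the matching, inequality (7), and a loop-removal inequality, Lemma 2.

Section 2 gives the definitions, Section 3 the results, and Section 4 their limits. The proofs are in Sections S1–S6.

## 2. Setting and definitions

### 2.1. Notations

We write $[n]=\{1,\dots,n\}$, $X=X_{1:n}$ and $Y=Y_{1:n}$. Sums over $x\ne z$ run over ordered pairs. The letters $c,C$ denote positive absolute constants, which may change from line to line. In particular, they never depend on $J$.

### 2.2. The model

The labels in (1) take values in $[J]$, with $J\ge2$. The emission distributions have densities $f_x$ with respect to a measure $\mathcal L$ and are otherwise arbitrary. The parameter is $\theta=(\nu,Q,(f_x))$. The labels are i.i.d. when every row of $Q$ equals $\nu$; in that case we put $\beta=\min_{x\ne z}(\nu_x+\nu_z)$. We set
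$$
\phi_i(x)=\mathbb P(X_i=x\mid Y),\qquad r_i=1-\max_x\phi_i(x),\qquad P^{ij}_{xz}=\mathbb P(X_i=x,X_j=z\mid Y).
$$
Since $\sum_{x\ne z}\phi_i(x)\phi_i(z)=1-\sum_x\phi_i(x)^2$, we have
$$
r_i\le\sum_{x\ne z}\phi_i(x)\phi_i(z)\le2r_i.\tag{2}
$$

### 2.3. The problem of clustering

Let $\Pi(X)$ be the partition of $[n]$ induced by the labels. For two partitions $A,B$, let $d(A,B)$ be $n$ minus the largest total overlap of a matching between their blocks [9]. Equivalently, $d(A,B)$ is the least number of points whose deletion makes $A$ and $B$ agree [5]. This second description shows that $d$ is a metric.

A clusterer $g$ maps $Y$ to a partition with any number of blocks. The Bayes risks are
$$
\mathcal R_n^{\rm clust}=\inf_g\frac1n\mathbb E\,d(g(Y),\Pi(X)),\qquad \mathcal R_n^{\rm class}=\frac{\mathcal E_n}{n},\quad\text{where }\mathcal E_n=\sum_{i=1}^n\mathbb E\,r_i .
$$
The partition induced by the Bayes classifier has clustering risk between these two numbers. Every comparison below therefore also bounds its suboptimality as a clusterer.

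A *replica* $X'$ is a copy of $X$ that is conditionally independent of $X$ given $Y$. Viewing $\Pi(X')$ as a randomized clusterer, and using the triangle inequality, we get
$$
n\mathcal R_n^{\rm clust}\le\mathbb E\,d(\Pi(X),\Pi(X'))\le2n\mathcal R_n^{\rm clust}.\tag{3}
$$
The second inequality remains true when the replica is drawn given $Y$ and any additional information.

## 3. Main results

### 3.1. I.I.D. case

Let $f=\sum_x\nu_xf_x$ and, with the convention $0/0=0$,
$$
\Lambda_n=\sum_{x\ne z}\Big(1-(1-\nu_x-\nu_z)^{n-1}\Big)\int\frac{\nu_xf_x\,\nu_zf_z}{f}\,d\mathcal L .
$$

**Theorem 1.** *For i.i.d. labels, and for all $n$, $J$, $\nu$ and $(f_x)$,*
$$
\tfrac16\Lambda_n\le\mathcal R_n^{\rm clust}\le\Lambda_n .
$$
*In particular, $\mathcal R_n^{\rm clust}\ge\frac16\big(1-(1-\beta)^{n-1}\big)\mathcal R_n^{\rm class}$.*

The weight in $\Lambda_n$ has a simple meaning. Confusing $x$ with $z$ changes the partition only if one of these labels occurs elsewhere in the sample. This accounts for the non-equivalence found in [4, Proposition 1], where two weights tend to zero.

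### 3.2. HMM case

**Assumption 1.** All entries of $Q$ are at least $\delta>0$.

Our first bound is purely multiplicative, and the initial distribution is arbitrary.

**Theorem 2.** *Under Assumption 1, for all $n$, $J$, $\nu$ and $(f_x)$,*
$$
\mathcal R_n^{\rm clust}\ge\left(1-C\min\Big\{\frac{J}{(n\delta)^{1/2}},\frac1{(n\delta)^{1/4}}\Big\}\right)\mathcal R_n^{\rm class}.
$$
*For i.i.d. labels with $\beta>0$, the same bound holds with $\beta$ in place of $\delta$.*

This removes the additive terms from Theorems 7 and 11 of [4]. The next result also covers small values of $n\delta$.

**Theorem 3.** *Under Assumption 1, if the chain is stationary and $n\ge2$, then*
$$
\mathcal R_n^{\rm clust}\ge c\min(1,n\delta)\,\mathcal R_n^{\rm class}.
$$

In the model of [6], the two offline Bayes risks are therefore comparable throughout the range $\delta\ge1/n$. The dependence on $n\delta$ in Theorem 3, and in Theorem 2 for fixed $J$, cannot be improved.

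**Proposition 1.** *For all $n,J\ge2$ and $0<\delta\le1/J$, there is a stationary parameter satisfying Assumption 1 for which $\mathcal R_n^{\rm class}>0$ and*
$$
\frac{\mathcal R_n^{\rm clust}}{\mathcal R_n^{\rm class}}\le\min\Big\{3n\delta,\ 1-\frac c{\sqrt{1+n\delta}}\Big\}.
$$

Together, these three statements answer Question 2.

**Corollary 1.** *Let $\varrho(n,J,\delta)$ be the infimum of $\mathcal R_n^{\rm clust}/\mathcal R_n^{\rm class}$ over stationary parameters that satisfy Assumption 1 and have $\mathcal R_n^{\rm class}>0$. For $n\ge2$:*

1. *$c\min(1,n\delta)\le\varrho\le3\min(1,n\delta)$;*
2. *$c(n\delta)^{-1/2}\le1-\varrho\le CJ(n\delta)^{-1/2}$ when $n\delta\ge1$;*
3. *along any sequence $(J_n,\delta_n)$, we have $\varrho\to1$ if and only if $n\delta_n\to\infty$.*

### 3.3. The key quantity over the whole range

**Theorem 4.** *Suppose that Assumption 1 holds and $\min_x\nu_x\ge\delta$. For all $n\ge2$, $J\geq 2$ and $(f_x)$,*
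$$
\frac{\delta^2}2\Lambda\le\mathcal R_n^{\rm clust}\le(1-(J-1)\delta)\Lambda .
$$
*When $J=2$, the lower bound improves to $\delta\Lambda/2$. Both powers of $\delta$ are optimal.*

The upper bound is from [4]. The lower bound removes the conditions on $\Lambda$ and $n$ from [4, Corollary 4].

It was suggested in [4] that $\Lambda$ cannot govern the risk once it is exponentially small. Theorem 4 shows that, at fixed $\delta$, it does. There is no conflict with Proposition 1 of [4], in which $\delta\to0$.

## 4. Discussions and Perspectives

**Positivity of $Q$.** Rapid mixing cannot replace Assumption 1, as an example in the spirit of Kaijser [7] shows. Let $(\xi_i)$ be independent fair bits, and set $X_i=(\xi_{i-1},\xi_i)$ and $Y_i=\xi_{i-1}+\xi_i \bmod 2$. Every entry of $Q^2$ equals $1/4$. The observations determine the bits up to a global flip, which only permutes the labels. Hence $\mathcal R_n^{\rm clust}=0$ and $\mathcal R_n^{\rm class}=1/2$ for all $n$.

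**Stationarity.** It cannot be dropped from Theorem 3. Take $n=2$, $J=3$ and $\nu=(1-2\delta,\delta,\delta)$. Let the first row of $Q$ be $(\delta,\frac{1-\delta}2,\frac{1-\delta}2)$ and the other two rows be $\nu$. Let $F_2=F_3$ be singular to $F_1$. Then $\mathcal R_2^{\rm class}\ge c$. The partition is known unless both labels lie in $\{2,3\}$, so $\mathcal R_2^{\rm clust}\le4\delta^2$.

**Many classes.** The threshold $n\delta\to\infty$ is uniform in $J$, but our optimal rate is not. Uniformly in $J$, we only show that $1-\varrho$ lies between multiples of $(n\delta)^{-1/2}$ and $(n\delta)^{-1/4}$. Whether the factor $J$ in Theorem 2 can be removed remains open.

**Estimated parameters.** All our results concern known $\theta$. We do not address the optimal excess risk of plug-in procedures.

## S1. Proof of Theorem 1

Given $Y$, the labels are independent. Let $X^{(i)}$ be $X$ with its $i$th coordinate replaced by $X_i'$. The partitions $\Pi(X)$ and $\Pi(X^{(i)})$ differ exactly when $X_i\ne X_i'$ and one of these two labels occurs in $X_{-i}=(X_j)_{j\ne i}$. The pair $(X_i,X_i')$ is independent of $X_{-i}$, and it equals $(x,z)$ with probability $\int\nu_xf_x\nu_zf_z/f\,d\mathcal L$. Therefore
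$$
\mathbb P\big(\Pi(X)\ne\Pi(X^{(i)})\big)=\Lambda_n.\tag{4}
$$

*Upper bound.* Pass from $X$ to $X'$ one coordinate at a time. At step $i$, the two consecutive vectors have the law of $(X,X^{(i)})$, and their partitions are at distance at most 1. By (4) and the triangle inequality, $\mathbb E\,d(\Pi(X),\Pi(X'))\le n\Lambda_n$. Now use (3).

*Lower bound.* Fix a clusterer $g$. For each $i$, build a guess $\widehat\Pi_i$ of $\Pi(X)$ from $(Y,X_{-i})$ as follows. The points other than $i$ are grouped by their labels. Let $G$ be the block of $g(Y)$ containing $i$.

- If $G=\{i\}$, make $i$ a singleton.
- Otherwise, draw $j$ uniformly from $G\setminus\{i\}$ and put $i$ in the group of $j$.

The pairs $(\widehat\Pi_i,X)$ and $(\widehat\Pi_i,X^{(i)})$ have the same law. So (4) gives $\Lambda_n\le2\,\mathbb P(\widehat\Pi_i\ne\Pi(X))$.

Now fix $(X,Y)$, and let $D$ be a smallest set whose deletion makes $g(Y)$ and $\Pi(X)$ agree. We bound the expected number of wrong guesses.

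In a block $G$ with $|G|\ge2$, every pair with different labels meets $D$. There are at most $2|G\cap D|(|G|-1)$ such ordered pairs. The block therefore contributes at most $2|G\cap D|$.

A singleton block $\{i\}$ with $i\in D$ contributes at most 1. If $i\notin D$ and the guess is wrong, then the true class of $i$ has other points, and all of them lie in $D$. Distinct such $i$ have distinct classes, so there are at most $|D|$ of them.

The total is at most $3|D|$. Hence $n\Lambda_n\le6\,\mathbb E\,d(g(Y),\Pi(X))$. The last assertion of the theorem follows from (2). ∎

## S2. Common elements to the proofs of Theorems 2 and 3

We use the following result of Birkhoff [11, Chapter 3]. For a matrix $K$ with positive entries, set
$$
\varphi(K)=\min_{x,x',z,z'}\frac{K_{xz'}K_{x'z}}{K_{xz}K_{x'z'}},\qquad\tau(K)=\frac{1-\sqrt{\varphi(K)}}{1+\sqrt{\varphi(K)}}.
$$
Then $\tau(KK')\le\tau(K)\tau(K')$.

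Under Assumption 1, let $\pi$ be the stationary law, and put $\rho=1-\delta$ and $w=\lceil1/\delta\rceil$. Let $W_i=[i-w,i+w]\cap[n]$. Define $\tilde\phi_i$ and $\tilde r_i$ like $\phi_i$ and $r_i$, but conditioning only on $Y_{W_i}$.

**Lemma 1.** *Under Assumption 1, the following hold.*

1. *$P^{ij}_{xx}P^{ij}_{zz}-P^{ij}_{xz}P^{ij}_{zx}\le4\rho^{|i-j|}P^{ij}_{xx}P^{ij}_{zz}$ for all $i,j,x,z$.*
2. *$\pi_z/5\le (Q^k)_{xz}\le5\pi_z$ for $k\ge w$.*
3. *$\tilde\phi_i/25\le\phi_i\le25\tilde\phi_i$. Consequently $\sum_i\mathbb E\,\tilde r_i\le25\mathcal E_n$.*
4. *$\sum_{k\ge0}\big((Q^k)_{xx}-\pi_x\big)_+\le\pi_x/\delta$.*

*Proof.* Let $i<j$ and $k=j-i$. Let $P$ be the joint law of $(X_i,X_j)$ given any subfamily of the observations. Up to diagonal factors on both sides, $P=QD_{i+1}Q\cdots D_{j-1}Q$ with nonnegative diagonal matrices $D_l$.

Positive diagonal factors do not change $\varphi$. Also $\varphi(Q)\ge\delta^2$, so $\tau(Q)\le\rho$. Birkhoff's inequality, extended to zero diagonal entries by continuity, gives
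$$
P_{xz'}P_{x'z}\ge\gamma_kP_{xz}P_{x'z'},\qquad\gamma_k=\Big(\frac{1-\rho^k}{1+\rho^k}\Big)^2\ge1-4\rho^k.\tag{5}
$$
This proves item 1, the case $i=j$ being obvious.

For $k\ge w$ we have $\gamma_k\ge\tanh^2(1/2)>1/5$. Summing (5) over one index shows that the conditional law of either label given the other changes by a factor at most 5 when the conditioning value changes. Applied to $Q^k$ and averaged against $\pi$, this proves item 2.

For item 3, $\phi_i(x)$ is proportional to $\tilde\phi_i(x)L(x)L'(x)$. Here $L(x)$ and $L'(x)$ are the densities of the observations to the left and to the right of $W_i$, given $X_i=x$ and $Y_{W_i}$. Each is either 1 or the conditional expectation of a nonnegative function of $X_{i-w}$ or $X_{i+w}$. So each varies with $x$ by a factor at most 5. Normalizing gives the bounds on $\phi_i$. The consequence follows from $r_i=\min_{x_0}\sum_{x\ne x_0}\phi_i(x)$.

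For item 4, let $Q_0=Q-\delta\mathbf 1\mathbf 1^\top$, a nonnegative matrix. The matrices $Q$ and $Q_0$ act identically on row vectors of sum zero. Applying this to the point mass at $x$ minus $\pi$ gives $(Q^k)_{xx}-\pi_x\le(Q_0^k)_{xx}$. Moreover $\pi=\pi Q_0+\delta\mathbf 1^\top$, so $\pi=\delta\mathbf 1^\top\sum_kQ_0^k$. Hence $\sum_k(Q_0^k)_{xx}\le\pi_x/\delta$. ∎

The next lemma bounds the probability that two replicas disagree in the same way at two times. It does so by deleting the stretch between these times.

**Lemma 2 (loop removal).** *Let $1\le a\le i$ and $b\ge0$. Let $p_x$ be the joint density of $(X_i=x,Y_{a:i+b})$. Let $\epsilon(p)=\int(\sum_xp_x-\max_xp_x)$ be the corresponding Bayes error, and put*
$$
I_{k,x}(p)=\int\min\Big\{(Q^k)_{xx}p_x,\ \sum_{z<x}(Q^k)_{zz}p_z\Big\}.
$$

1. *If $j=i+k$ with $k\geq0$, and the sample size is at least $j+b$, then $\sum_{z<x}\mathbb E[P^{ij}_{xx}P^{ij}_{zz}]\le I_{k,x}(p)$.*
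2. *If $0<\Gamma_1\le\dots\le\Gamma_J$ and $\sum_{k<m}(Q^k)_{xx}\le\Gamma_x$ for all $x$, then*
$$
\sum_x\frac1{\Gamma_x}\sum_{k<m}I_{k,x}(p)\le2\epsilon(p).
$$

*Proof.* For item 1, bound $P^{ij}_{xx}\sum_{z<x}P^{ij}_{zz}$ by the minimum of its two factors. The minimum is concave, so its expectation can only increase if we condition on $U=(Y_{a:i},Y_{j+1:j+b})$ instead of $Y$. By the Markov property and time homogeneity, the joint density of $(X_i=X_j=x,U)$ is $(Q^k)_{xx}p_x$. This proves item 1.

For item 2, a sum of minima is at most the minimum of the sums. The left side is thus at most $\int\sum_x\min\{p_x,\sum_{z<x}p_z\}$. At each point, let $x^*$ maximize $p_x$. Bound the terms with $x\ne x^*$ by $p_x$, and the remaining term by $\sum_{z\ne x^*}p_z$. ∎

## S3. Proof of Theorem 2

We may assume $n\ge12w$. Otherwise $n\delta<24$, and the claim is trivial for large $C$. Order the labels so that $\pi_1\le\dots\le\pi_J$.

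Let $g$ minimize the conditional clustering risk given $Y$, and fix an optimal matching between $g(Y)$ and $\Pi(X)$. For a block $G$ of $g(Y)$, let $T_G$ be the label matched with $G$, or $0$ if there is none. Put $T_i=T_G$ for $i\in G$, and
$$
s_i=\mathbb P(X_i=T_i\mid Y),\qquad\Delta_i=\big(s_i-\max_x\phi_i(x)\big)_+ .
$$
Then $n(\mathcal R_n^{\rm class}-\mathcal R_n^{\rm clust})\le\sum_i\mathbb E\Delta_i$. By optimality of $g$, we also have $\sum_i(1-s_i)\le\sum_ir_i$. We shall prove
$$
\sum_i\mathbb E[s_i\Delta_i]\le C\,\mathcal E_n/\sqrt{n\delta}.\tag{6}
$$

This implies both bounds of the theorem. If $\Delta_i>0$ then $s_i\ge1/J$, so $\Delta_i\le Js_i\Delta_i$, which gives the first. Also $\Delta_i\le s_ir_i$, so $\Delta_i\le(r_i\cdot s_i\Delta_i)^{1/2}$, and the Cauchy–Schwarz inequality gives the second.

**Step 1: a determinant bound.** Fix $Y$ and $i$. For $x,z\in[J]$, write $q_{xz}=\mathbb P(X_i=x,T_i=z\mid Y)$, so that $s_i=\sum_xq_{xx}$. Symmetrizing in $(x,z)$ and applying the arithmetic–geometric mean inequality, we get
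$$
s_i\max_x\phi_i(x)\ge\sum_{x,z}q_{xx}q_{xz}\ge\sum_{x,z}\sqrt{q_{xx}q_{zz}q_{xz}q_{zx}}\ge\sum_{x,z}\min\{q_{xx}q_{zz},\,q_{xz}q_{zx}\}.
$$
Subtracting from $s_i^2=\sum_{x,z}q_{xx}q_{zz}$ yields
$$
s_i\Delta_i\le2\sum_{z<x}\omega_i^{xz},\qquad\omega_i^{xz}:=(q_{xx}q_{zz}-q_{xz}q_{zx})_+\le\phi_i(x)\phi_i(z).\tag{7}
$$

Let $X'$ be a replica, with matching $T'$. Put $t_{Gx}=\mathbb P(T_G=x\mid Y)$ and, for $z<x$,
$$
v_i=\mathbf 1_{\{X_i=x,X_i'=z\}}-\mathbf 1_{\{X_i=z,X_i'=x\}},\qquad Z_G^{xz}=\sum_{i\in G:\ \omega_i^{xz}>0}v_i .
$$
For $i\in G$, conditional independence gives
$$
q_{xx}q_{zz}-q_{xz}q_{zx}=\mathbb E\big[\mathbf 1_{\{T_G=x,T_G'=z\}}v_i\mid Y\big].
$$
By the Cauchy–Schwarz inequality,
$$
\sum_{i\in G}\omega_i^{xz}\le(t_{Gx}t_{Gz})^{1/2}\,\mathbb E[(Z_G^{xz})^2\mid Y]^{1/2}.\tag{8}
$$
Since $\mathbb E[v_iv_j\mid Y]=2(P^{ij}_{xx}P^{ij}_{zz}-P^{ij}_{xz}P^{ij}_{zx})$, Lemma 1(1) gives
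$$
\sum_G\mathbb E[(Z_G^{xz})^2\mid Y]\le8\sum_{i,j}\rho^{|i-j|}P^{ij}_{xx}P^{ij}_{zz}.\tag{9}
$$

**Step 2: a change of matching costs a whole class.** Let $\bar N_x=\sum_i\phi_i(x)$. We claim that
$$
\sum_G\sum_{x\ne z}t_{Gx}t_{Gz}\bar N_x\le6\sum_ir_i.\tag{10}
$$
Let $\mathcal S$ be the set of labels $x$ such that some block $G$ has $T_G=x$ and $T_G'\notin\{0,x\}$. Let $X''$ be a further independent replica. Each label is matched with at most one block, so the left side of (10) equals $\mathbb E[\#\{i:X_i''\in\mathcal S\}\mid Y]$.

If $X_i''\in\mathcal S$, then $T_i$ and $T_i'$ cannot both equal $X_i''$. Moreover, by (2),
$$
\sum_i\mathbb P(X_i''\ne T_i\mid Y)\le\sum_i\mathbb P(X_i''\ne X_i\mid Y)+\sum_i(1-s_i)\le3\sum_ir_i .
$$
The same bound holds for $T'$, and (10) follows.

**Step 3: the variance term.** We show that
$$
V:=\sum_{i,j}\rho^{|i-j|}\sum_{z<x}\frac{\mathbb E[P^{ij}_{xx}P^{ij}_{zz}]}{\pi_x}\le\frac{C\mathcal E_n}\delta.\tag{11}
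$$
By symmetry it suffices to consider $j=i+k$ with $k\ge0$.

First let $k\ge2w$. Use Lemma 1(3), then condition on the process up to time $i+w$ and use Lemma 1(2):
$$
\mathbb E[P^{ij}_{xx}P^{ij}_{zz}]\le25\,\mathbb E\big[\tilde\phi_i(z)\mathbf 1_{\{X_i=X_j=x\}}\big]\le125\,\pi_x\,\mathbb E[\tilde\phi_i(z)\tilde\phi_i(x)].
$$
By (2), Lemma 1(3) and $\sum_k\rho^k=1/\delta$, these terms contribute at most $C\mathcal E_n/\delta$.

Now let $k<2w$. By Lemma 1(4), we may apply Lemma 2(2) with $m=2w$ and $\Gamma_x=3w\pi_x$. There are two cases.

- If $j+w\le n$, take $a=\max(1,i-w)$ and $b=w$ in Lemma 2. Then $p$ is the joint density of $(X_i,Y_{W_i})$ and does not depend on $k$. Summing over $k$ with $i$ fixed gives at most $6w\,\mathbb E\tilde r_i$.
- If $j+w>n$, then $i>9w$. Take $a=i-w$ and $b=n-j$. The laws of $X_{i-w}$ and $X_{j-w}$ are both within a factor 5 of $\pi$. So $p$ is at most 25 times the joint density of $(X_j,Y_{W_j})$. Summing over $k$ with $j$ fixed gives at most $150w\,\mathbb E\tilde r_j$.

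Lemma 1(3) and $w\le2/\delta$ complete the proof of (11).

**Step 4: unusually small classes.** Let $B_x=\{\bar N_x<n\pi_x/16\}$. We show that
$$
\sum_i\sum_{z<x}\mathbb E[\mathbf 1_{B_x}\phi_i(x)\phi_i(z)]\le\frac{C\mathcal E_n}{n\delta}.\tag{12}
$$
Fix $i$, $x$ and $z$. Let $H=[i+2w,n]$ if $i\le n/2$, and $H=[w+1,i-2w]$ otherwise. In both cases $|H|\ge n/4$. Let $A$ be the event that fewer than $n\pi_x/8$ indices of $H$ carry the label $x$. Markov's inequality, applied conditionally on $Y$, gives $\mathbf 1_{B_x}\le2\,\mathbb P(A\mid Y)$.

For the stationary chain, the number of such indices has mean $|H|\pi_x$. By Lemma 1(4), its variance is at most $2|H|\pi_x^2/\delta$. Chebyshev's inequality gives $\mathbb P_\pi(A)\le32/(n\delta)$.

Put $\Psi=\tilde\phi_i(x)\tilde\phi_i(z)$, which is a function of $Y_{W_i}$. We use Lemma 1(2) to decouple $\Psi$ from $A$.

- If $H$ lies to the right of $i$, then $\mathbb P(A\mid Y_{W_i})\le5\,\mathbb P_\pi(A)$.
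- If $H$ lies to the left, then $\mathbb P(A)\le5\,\mathbb P_\pi(A)$ and $\mathbb E[\Psi\mid X_H]\le25\,\mathbb E\Psi$.

In both cases,
$$
\mathbb E[\mathbf 1_{B_x}\phi_i(x)\phi_i(z)]\le2\cdot25^2\,\mathbb E[\Psi\mathbf 1_A]\le\frac C{n\delta}\,\mathbb E\Psi .
$$
Summing, and using (2) and Lemma 1(3), proves (12).

**Step 5: conclusion.** In (7), bound $\omega_i^{xz}$ by $\phi_i(x)\phi_i(z)$ on $B_x$, and use (8) on the complement of $B_x$. Apply the Cauchy–Schwarz inequality with weights $\bar N_x$, and then (9)–(12):
$$
\sum_i\mathbb E[s_i\Delta_i]\le\frac{C\mathcal E_n}{n\delta}+2(6\mathcal E_n)^{1/2}\Big(\frac{128V}n\Big)^{1/2}\le\frac{C\mathcal E_n}{\sqrt{n\delta}} .
$$
This is (6).

**I.I.D. labels.** We may assume $n\beta\geq2$. Here $\pi=\nu$, and $\nu_x\ge\beta/2$ whenever $z<x$. For $i\ne j$ we have $\mathbb E[v_iv_j\mid Y]=0$. So only the diagonal terms are needed in (9) and (11), and they contribute at most $2\mathcal E_n/\beta$ to $V$.

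In Step 4, take $H=[n]\setminus\{i\}$. Then $A$ is independent of $\phi_i$, and $\mathbb P(A)\le C/(n\beta)$ by Chebyshev's inequality. The other steps are unchanged and do not use Assumption 1. ∎

## S4. Proof of Theorem 3

We cut the chain at a restart. The labels after the restart are revealed and serve to expose errors made before it.

Let $m=\lfloor(n+1)/3\rfloor$, so that $m\ge n/4$ and $n-m\ge2m-1$. Put $\Gamma_x=\sum_{k<m}(Q^k)_{xx}$, and order the labels so that $\Gamma_1\le\dots\le\Gamma_J$.

**Step 1: splitting.** Let $\kappa=\min(J\delta/2,1/n)$, and write
$$
Q=\frac\kappa J\mathbf 1\mathbf 1^\top+(1-\kappa)\widetilde Q .
$$
The matrix $\widetilde Q$ is stochastic, with entries at least $\delta/2$. Generate the chain by restarting from the uniform law with probability $\kappa$, independently at each transition, and by using $\widetilde Q$ otherwise.

Let $\sigma$ be the last $t<n$ such that the transition $t\to t+1$ is a restart, with $\sigma=0$ if there is none. For $1\le t\le m$, we have $\mathbb P(\sigma=t)\ge\kappa/e$. Given $\sigma=t$, the pair $(X_{1:t},Y_{1:t})$ follows the original model of length $t$. It is independent of the rest of the sample, whose labels form a $\widetilde Q$-chain with uniform start.

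Let $M_x$ be the number of labels equal to $x$ after time $\sigma$. We claim that, for $1\le t\le m$,
$$
\mathbb P(\sigma=t,\ M_x\ge\Gamma_x/4)\ge c\min(\delta,1/n).\tag{13}
$$

Put $\widetilde\Gamma_x=\sum_{k<m}(\widetilde Q^k)_{xx}$. Cut a $Q$-path of length $m$ at its restarts. There are on average at most $1+m\kappa\le2$ pieces, and each visits $x$ at most $\widetilde\Gamma_x$ times in expectation. Hence $\Gamma_x\le2\widetilde\Gamma_x$.

The $\widetilde Q$-chain hits $x$ within its first $m$ positions with probability at least $\max\{1/J,\,1-(1-\delta/2)^m\}$. Count its visits to $x$ in the $m$ positions starting at the hitting time. This count has mean $\widetilde\Gamma_x$ and second moment at most $2\widetilde\Gamma_x^2$. By the Paley–Zygmund inequality, it is at least $\widetilde\Gamma_x/2$ with probability at least $1/8$. Finally,
$$
\kappa\max\{1/J,\ \min(1,n\delta)\}\ge\tfrac12\min(\delta,1/n),
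$$
which proves (13).

**Step 2: a lower bound on the distance.** Draw a replica $X'$ given $(Y,\sigma,X_{\sigma+1:n})$. Let $n_{xz}=\#\{i\le\sigma:X_i=x,\ X_i'=z\}$. In the contingency table of $X$ and $X'$, the cell $(x,z)$ with $x\ne z$ has $n_{xz}$ points, and the cell $(x,x)$ has at least $M_x$ points.

A matching that uses an off-diagonal cell $(x,z)$ omits both $(x,x)$ and $(z,z)$. Each diagonal cell is excluded in this way at most twice. Therefore
$$
d(\Pi(X),\Pi(X'))\ge\frac12\sum_{x\ne z}\min(n_{xz},M_x+M_z).
$$
Let $\mathbb E_t$ denote expectation for two replicas in the model of length $t$. By (3), (13) and the independence noted in Step 1,
$$
n\mathcal R_n^{\rm clust}\ge c\min(\delta,1/n)\sum_{t\le m}\sum_{z<x}\mathbb E_t\min(n_{xz},\Gamma_x).\tag{14}
$$

**Step 3: two moments.** Let $S=\sum_{t\le m}\mathcal E_t$. By (2),
$$
\sum_{t\le m}\sum_{z<x}\mathbb E_t\,n_{xz}\ge S/2 .
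$$
Next, $\mathbb E_t\,n_{xz}^2\le2\sum_{i\le j\le t}\mathbb E_t[P^{ij}_{xx}P^{ij}_{zz}]$. Apply Lemma 2 with $a=1$ and $b=t-j$, and sum over $k=j-i$ with $(i,b)$ fixed. The Bayes errors of $X_i$ given $Y_{1:i+b}$, summed over $i+b\le m$, add up to $S$. Hence
$$
\sum_{t\le m}\sum_{z<x}\frac{\mathbb E_t\,n_{xz}^2}{\Gamma_x}\le4S .
$$
For $u\geq0$ we have $\min(u,\Gamma)\ge u/4-u^2/(64\Gamma)$. The double sum in (14) is therefore at least $S/16$.

**Step 4: comparing sample sizes.** For $t\le n$, map $i\in[n]$ to $i'=\lceil it/n\rceil$. Then $i'\le i$ and $t-i'\le n-i$. By stationarity, the Bayes error at site $i$ in length $n$ is at most the Bayes error at site $i'$ in length $t$. Each $i'$ has at most $2n/t$ preimages, so $\mathcal E_n\le(2n/t)\mathcal E_t$. Thus
$$
S\ge\frac{m^2}{4n}\mathcal E_n\ge\frac n{64}\mathcal E_n .
$$
Substituting into (14) proves the theorem. ∎

## S5. Proof of Proposition 1

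We use the consequence of Hölder's inequality $\mathbb E|Z|\ge(\mathbb EZ^2)^{3/2}/(\mathbb EZ^4)^{1/2}$.

*Case $J\ge3$.* Take i.i.d. labels with $\nu_2=\nu_3=\delta$ and all other weights at least $\delta$. Let $F_2=F_3$, with the emission laws otherwise mutually singular. Then $\mathcal R_n^{\rm class}=\delta$.

Let $N_x$ be the size of class $x$, and let $Z=N_2-N_3$. The clusterer that merges classes 2 and 3 makes $(N_2+N_3-|Z|)/2$ errors. We have $\mathbb EZ^2=2n\delta$ and $\mathbb EZ^4\le2n\delta+3(2n\delta)^2$. The ratio of the risks is therefore at most $1-(1+6n\delta)^{-1/2}$, which implies both bounds.

*Case $J=2$.* Take the stationary symmetric chain on $\{-1,1\}$ with flip probability $\delta$, and equal emission laws. Then $\mathcal R_n^{\rm class}=1/2$. With $Z=\sum_iX_i$, the one-block clusterer shows that the ratio is at most $1-\mathbb E|Z|/n$. Considering paths with no flip, this is at most $n\delta$.

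Put $\lambda=1-2\delta\ge0$. For $i\le j\le k\le l$, we have $\mathbb E[X_iX_jX_kX_l]=\lambda^{j-i}\lambda^{l-k}$. Hence $\mathbb EZ^4\le3(\mathbb EZ^2)^2$. Also $\mathbb EZ^2=\sum_{i,j}\lambda^{|i-j|}\ge cn\min(n,1/\delta)$. It follows that $\mathbb E|Z|/n\ge c(1+n\delta)^{-1/2}$. ∎

## S6. Proof of Theorem 4

Let $x_0(y)$ maximize $f_x(y)$, so that $\Lambda=\int\sum_{x\ne x_0(y)}f_x(y)\,d\mathcal L(y)$. The classifier $x_0(Y_i)$ has error at most $\max_x\mathbb P(X_i=x)\,\Lambda\le(1-(J-1)\delta)\Lambda$. This is the upper bound.

*Lower bound.* Fix $g$ and consider the $n$ cyclic pairs $(i,i+1)$, where $n+1$ means $1$. Let $A_i$ be the event that $g$ is wrong about whether the two points of the $i$th pair share a block. Any deletion set that makes the two partitions agree meets every wrong pair, and each point belongs to two pairs. Hence
$$
d(g(Y),\Pi(X))\ge\frac12\sum_i\mathbf 1_{A_i}.
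$$
To bound $\mathbb P(A_i)$ from below, we may reveal all labels except $X_i$.

Let $i<n$, and condition on the past. The density of $(X_i,X_{i+1},Y_i)$ at $(x,b,y)$ is $\mu_xQ_{xb}f_x(y)\ge\delta^2f_x(y)$, where $\mu$ is $\nu$ or a row of $Q$. Given the past, $X_{i+1}$ and $Y_i$, the remaining data carry no information on $X_i$. If $b\ne x_0(y)$, any answer is wrong for $x=b$ or for $x=x_0(y)$. Therefore
$$
\mathbb P(A_i)\ge\delta^2\int\sum_{b\ne x_0(y)}f_b(y)\,d\mathcal L(y)=\delta^2\Lambda .
$$
For $i=n$, condition on the past and put $b=X_1$. The same argument gives a conditional error of at least $\delta\int f_b\mathbf 1_{\{b\ne x_0\}}\,d\mathcal L$. Averaging over $b$, with $\nu_b\ge\delta$, again gives $\delta^2\Lambda$. Thus $\mathcal R_n^{\rm clust}\ge\delta^2\Lambda/2$.

*Two classes.* When $J=2$, answering the question amounts to guessing $X_i$, and $\Lambda=\int f_1\wedge f_2\,d\mathcal L$. For $i<n$, the conditional error is at least
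$$
\Lambda\sum_b\min(\mu_1Q_{1b},\mu_2Q_{2b}).
$$
If both minima are attained at the same label $x$, the sum equals $\mu_x\ge\delta$. Otherwise it is at least $\delta(\mu_1+\mu_2)=\delta$. For $i=n$, the conditional error is at least $\Lambda\min(\mu_1,\mu_2)\ge\delta\Lambda$. Thus $\mathcal R_n^{\rm clust}\ge\delta\Lambda/2$.

*Optimality.* For $J=2$, take i.i.d. labels with weights $(1-\delta,\delta)$ and $F_1=F_2$. Then $\mathcal R_n^{\rm clust}\le\delta=\delta\Lambda$.

For $J\ge3$, use the emission laws of Section S5, for which $\Lambda=1$. Let each row of $Q$ have one entry $1-(J-1)\delta$ and all others equal to $\delta$. Place the large entry in column 2 for row 3, and in column 1 for every other row. Take $\nu=\pi$. Then $\pi_3=\delta$ and $\pi_2\le2\delta$.

The observations reveal each label, except that they do not distinguish 2 from 3. At an ambiguous site $i$, guess 3 if $i<n$ and $X_{i+1}\in\{2,3\}$, and guess 2 otherwise. The error probability is at most $(J-2)\delta^2+4\delta^2$ for $i<n$, and equals $\delta$ for $i=n$. Hence $\mathcal R_n^{\rm clust}\le(J+3)\delta^2\Lambda$ whenever $n\ge1/\delta$. ∎

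## References

[1] R. Atar and O. Zeitouni. Exponential stability for nonlinear filtering. *Ann. Inst. H. Poincaré Probab. Statist.* 33 (1997).

[2] T. Cover and P. Hart. Nearest neighbor pattern classification. *IEEE Trans. Inform. Theory* 13 (1967).

[3] B. Efron and C. Stein. The jackknife estimate of variance. *Ann. Statist.* 9 (1981).

[4] É. Gassiat, I. Kaddouri and Z. Naulet. Clustering risk in non-parametric hidden Markov and i.i.d. models. arXiv:2309.12238.

[5] D. Gusfield. Partition-distance: a problem and class of perfect graphs arising in clustering. *Inform. Process. Lett.* 82 (2002).

[6] I. Kaddouri and M. Ndaoud. Sharp and adaptive cluster recovery in slowly mixing Gaussian hidden Markov models. arXiv:2610.09123.

[7] T. Kaijser. A limit theorem for partially observed Markov chains. *Ann. Probab.* 3 (1975).

[8] Y. Lu and H. H. Zhou. Statistical and computational guarantees of Lloyd's algorithm and its variants. arXiv:1612.02099.

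[9] M. Meilă. Comparing clusterings: an axiomatic view. *Proc. 22nd International Conference on Machine Learning* (2005).

[10] E. Nummelin. A splitting technique for Harris recurrent Markov chains. *Z. Wahrsch. Verw. Gebiete* 43 (1978).

[11] E. Seneta. *Non-negative Matrices and Markov Chains*, 2nd ed. Springer (1981).

[12] A. Y. Zhang and H. H. Zhou. Minimax rates of community detection in stochastic block models. *Ann. Statist.* 44 (2016).
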